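\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Zh}{\widehat{\Z}^{\times}}
\newcommand{\Ell}{\mathrm{Ell}}
\newcommand{\Leg}{\mathrm{Leg}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\sums}{\sideset{}{^*}\sum}

\begin{document}
\title[Fluctuations of Gaussian hypergeometric values]{Fluctuations of the values of Gaussian hypergeometric functions}
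\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gaussian hypergeometric functions, Sato--Tate error terms, Class numbers, Central limit theorems}

\begin{abstract}
The values of Greene's $_2F_1$ and $_3F_2$ functions over $\F_p$ obey the semicircular and Batman laws, which are relatives of Birch's vertical Sato--Tate law. Deligne's theorem bounds the error in these laws by $O(p^{-1/4})$. We show that its true size, for almost all primes and almost all endpoints, is $\sqrt{\log p/p}$. We also find the law of the error on all scales up to $p^{1/4}$. The number of Frobenius traces in a random window of length $H\to\infty$, with $H\le p^{1/4}$, is asymptotically Gaussian with an explicit variance of order $p\log H$, and these counts form a logarithmically correlated Gaussian field. The results are unconditional.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

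Greene \cite{Greene} built a theory of hypergeometric functions out of Jacobi sums. If $p\ge5$ is prime and $\phi$ is the quadratic character of $\F_p$, then its basic examples are
$$
{_nF_{n-1}}(\lambda)_p:=\frac{p}{p-1}\sum_{\chi}\binom{\phi\chi}{\chi}^n\chi(\lambda),\qquad
\binom{A}{B}:=\frac{B(-1)}{p}\sum_{y\in\F_p}A(y)\overline B(1-y),
$$
where $\chi$ runs over the characters of $\F_p^\times$. Ono, Saad and Saikia \cite{OSS} proved that as $p\to\infty$ the numbers $\sqrt p\cdot{_2F_1}(\lambda)_p$ follow the semicircular law, and that the numbers $p\cdot{_3F_2}(\lambda)_p$ follow the Batman law. These are analogs of Birch's theorem \cite{Birch} on the Frobenius traces of all elliptic curves over $\F_p$. All three results are laws of large numbers. Here we ask how far a histogram really lies from its limit, and how the difference is distributed.

We treat four families together. Each consists of parameters $\lambda\in\F_p$, with an integer $0\le t(\lambda)<2\sqrt p$ attached to each parameter.
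\begin{itemize}
\item[$\Ell$:] Here $\lambda\ne0,1728$, and $\pm t(\lambda)$ are the Frobenius traces of the curves with $j$-invariant $\lambda$.
\item[$\Leg$:] Here $\lambda\neq0,1$, and $p\cdot|{_2F_1}(\lambda)_p|=t(\lambda)$.
\item[$\Cl^\pm$:] Here $\lambda\ne0$ and $\phi(1-\lambda)=\pm1$, and $p^2\cdot{_3F_2}(\lambda)_p=\pm(t(\lambda)^2-p)$.
\end{itemize}
The families $\Cl^+$ and $\Cl^-$ produce the two wings of the Batman distribution. Each family has a mass $\m$ and a variance constant $\kappa$:
$$
\begin{array}{c|cccc}
&\Ell&\Leg&\Cl^+&\Cl^-\\ \hline
\m&1&1&1/2&1/2\\
\kappa&1&14&7/2&1/2
\end{array}
$$
We put $\rho_p(u):=\frac1\pi\sqrt{4p-u^2}$ for $0\le u\le2\sqrt p$, and $\rho_p(u):=0$ for larger $u$. The error term is
$$
\Err(p,T):=\#\{\lambda\ :\ t(\lambda)\le T\}-\m\int_0^T\rho_p(u)\,du .
$$
The theorems quoted above correspond to the estimate $\Err(p,T)=o(p)$. Our first result gives the true order of magnitude.

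\begin{theorem}\label{Size}
For each of the four families, the following are true.

\noindent
(1) If $0<\beta<2$, then
$$
\frac{\log x}{x}\sum_{x<p\le2x}\ \frac1{\sqrt p}\sum_{0\le T\le\beta\sqrt p}\Err(p,T)^2\ll_\beta x\log x .
$$

\noindent
(2) Suppose that $\psi(p)\to\infty$. As $p\to\infty$ through a set of primes of density one, all but $o(\sqrt p)$ integers $T\in[0,2\sqrt p]$ satisfy
$$
\psi(p)^{-1}\sqrt{p\log p}\ \le\ |\Err(p,T)|\ \le\ \psi(p)\sqrt{p\log p}.
$$
\end{theorem}

In the normalization of \cite{OSS}, the case of $_2F_1$ reads as follows.

\begin{corollary}\label{Size2F1}
Suppose that $\psi(p)\to\infty$. For $p$ in a set of primes of density one, and for all $b\in[0,2]$ outside a set of measure $o(1)$, we have
$$
\frac1{\psi(p)}\sqrt{\frac{\log p}{p}}\le\left|\frac{\#\{\lambda\in\F_p:\sqrt p\cdot{_2F_1}(\lambda)_p\in[-b,b]\}}{p}-\frac1{2\pi}\int_{-b}^b\sqrt{4-u^2}\,du\right|\le\psi(p)\sqrt{\frac{\log p}{p}} .
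$$
\end{corollary}

\begin{remark}
Deligne's bound \cite{Deligne} gives $\Err(p,T)\ll p^{3/4}$ for all $p$ and $T$. See \cite{BS,MP} for Birch's law, \cite{Saad} for the Batman law, and \cite{HW} for recent joint versions. David, Koukoulopoulos and Smith \cite{DKS} proved Birch's law in windows of $p^\varepsilon$ traces, with a relative error that saves a power of $\log p$. For comparison, $p$ independent samples from the limit law would give an error of order $\sqrt p$. By Theorem~\ref{Size}, that model is wrong by a factor of $\sqrt{\log p}$.
\end{remark}

Our second result describes the error in windows of length at most $p^{1/4}$. These are the windows in which the bound $O(p^{3/4})$ gives no information. We say that a limit holds \emph{for almost all} $p\in(x,2x]$ if it holds uniformly once $o(x/\log x)$ primes are discarded.

\begin{theorem}\label{Field}
Fix $0<\beta\le2$, and suppose that $H=H(x)\to\infty$ with $H\le x^{1/4}$. Let $H_0=0,H_1,\dots,H_d$ be integers in $[0,H]$, depending on $x$, for which
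$$
\frac{\log(1+|H_i-H_j|)}{\log H}\longrightarrow\alpha_{ij}.
$$
Choose the integer $T$ uniformly from $[0,\beta\sqrt p]$. Then for each of the four families, and for almost all $p\in(x,2x]$, the vector
$$
\left(\frac{\Err(p,T+H_i)-\Err(p,T)}{\rho_p(T)\sqrt{\frac\kappa6\log H}}\right)_{1\le i\le d}
$$
converges in distribution, as $x\to\infty$, to the centered Gaussian vector with covariances $\frac12(\alpha_{0i}+\alpha_{0j}-\alpha_{ij})$.
\end{theorem}

\begin{corollary}\label{CLT2F1}
Suppose that $H=H(x)\to\infty$ is an integer with $H\le x^{1/4}$, and let $a<b$. For almost all $p\in(x,2x]$, the proportion of integers $T\in[0,2\sqrt p]$ for which
$$
a\le\frac{\#\{\lambda\ :\ T<p\cdot|{_2F_1}(\lambda)_p|\le T+H\}-\int_T^{T+H}\rho_p(u)\,du}{\rho_p(T)\sqrt{\frac73\log H}}\le b
$$
tends to $\frac1{\sqrt{2\pi}}\int_a^be^{-u^2/2}\,du$.
\end{corollary}

A single bar of the histogram is a class number, and it fluctuates by about $\sqrt p$. A sum of $H$ consecutive bars fluctuates by only $\sqrt{p\log H}$, where independent bars would give $\sqrt{pH}$.

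\begin{example}
The Batman distribution is symmetric, but its fluctuations are not. The values of $p\cdot{_3F_2}(\lambda)_p$ in $(1,3]$ come from $\Cl^+$, and those in $[-3,-1)$ come from $\Cl^-$. A window in $(1,3]$ and its mirror image have the same main term, while their limiting variances are in the ratio $7:1$.
\end{example}

\begin{remark}
We expect that $\Err(p,T)$ is itself asymptotically Gaussian, with variance $\frac{\kappa}{24}\rho_p(T)^2\log p$. We do not prove this, because our fourth moment estimate stops at $H=x^{1/4}$. Our theorems also make no claim about an individual prime, or about a fixed value of $T/\sqrt p$.
\end{remark}

The proofs begin with an expansion of class numbers in Kloosterman sums. This expansion is known from the study of closed geodesics (see \cite{Byk,BLS,Peter,SY}), where the determinant is $1$ rather than $p$. We compare averages over primes with averages over $\Zh$, using sieved forms of the large sieve that lose no logarithm. This is essential, since the whole effect has the size of one logarithm. High moments are out of reach when $H$ is a power of $x$, so we cannot use the method of moments as in the work of Gorodetsky, Mangerel and Rodgers on squarefree numbers \cite{GMR}. Instead we split the frequencies into lacunary blocks and approximate the blocks by a martingale, in the manner of \cite{SZ,PS}. This requires only fourth moments, and these lead to the rational points on Cayley's cubic surface.

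The paper is arranged as follows. Section~\ref{Class} expresses our counts through class numbers and Hecke traces, and Section~\ref{Kloosterman} derives the Kloosterman expansion. Section~\ref{MeanSquare} contains the mean square estimates. In Section~\ref{Gaussian} we prove a central limit theorem for the truncated expansion. The theorems and their corollaries are deduced in Section~\ref{Proofs}.

We write $e(y):=e^{2\pi iy}$. The letter $\ell$ denotes a prime, $\varphi$ is Euler's function, $\omega(c)$ is the number of primes dividing $c$, and $J(c):=c^2\prod_{\ell\mid c}(1-\ell^{-2})$. A star restricts a sum to reduced residues or to primitive characters.

\section{Hypergeometric values and class numbers}\label{Class}

\subsection{The number of parameters with a given trace}
For a discriminant $\Delta<0$, Zagier \cite[Prop.~3]{Zagier} proved that
\begin{equation}\label{ZagierL}
L(s,\Delta):=\frac{\zeta(2s)}{\zeta(s)}\sum_{m\ge1}\frac{\#\{y\bmod 2m\ :\ y^2\equiv\Delta\bmod{4m}\}}{m^s}
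\end{equation}
is a quadratic Dirichlet $L$-function times a Dirichlet polynomial. The function $(|\Delta|/\pi)^{s/2}\Gamma(\frac{s+1}2)L(s,\Delta)$ is entire and invariant under $s\mapsto1-s$. The Hurwitz class number is $H^*(|\Delta|)=\sqrt{|\Delta|}\,L(1,\Delta)/\pi$. We set $L(s,\Delta):=0$ and $H^*(|\Delta|):=0$ if $\Delta$ is not a discriminant.

For $D:=4p-t^2>0$, we let
$$
L_1(s):=L(s,-D),\qquad L_2(s):=\mathbf 1_{2\mid t}\,L(s,-D),\qquad L_4(s):=L(s,-D/4).
$$
For the families $\Ell$, $\Leg$, $\Cl^+$ and $\Cl^-$ respectively, we define $f(t,p)$ to be
\begin{equation}\label{fdef}
L_1(1),\qquad 3L_4(1),\qquad \tfrac32L_4(1),\qquad L_2(1)-\tfrac12L_4(1).
\end{equation}

\begin{lemma}\label{Counts}
The number of $\lambda$ with $t(\lambda)=t$ is $\rho_p(t)f(t,p)$ if $0<t<2\sqrt p$, and is half of this if $t=0$, up to errors whose absolute values sum to $O(1)$.
\end{lemma}

\begin{proof}
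We weight each object by the reciprocal of its number of automorphisms. By Deuring's theorem (see \cite[\S4]{Schoof}), the curves over $\F_p$ of trace $t$ have total weight $\frac12H^*(D)$. Those with rational $2$-torsion $(\Z/2)^2$ have total weight $\frac12H^*(D/4)$.

We claim that in each family a parameter corresponds to a pair of quadratic twists of an object of a certain kind, each of weight $\frac12$, and that only $O(1)$ objects are missed. The required number is then twice the weight of the objects of trace $t$ when $t>0$, and is that weight when $t=0$.

For $\Ell$ the objects are elliptic curves. For $\Leg$, the number $p\cdot{_2F_1}(\lambda)_p$ is, up to sign, the trace of $y^2=X(X-1)(X-\lambda)$ (see \cite{Ono} or \cite[Th.~2.1]{OSS}). The objects are curves with an ordered basis of $E[2]$, and we obtain $6H^*(D/4)$.

For $\Cl^\pm$, we put $b=1/(1-\lambda)$. By \cite[Th.~5]{Ono}, $t(\lambda)$ is the absolute value of the trace of $y^2=X(X^2+2X+b)$. Up to twist these curves represent each pair $(E,P)$ with $P$ of order $2$ exactly once, apart from $O(1)$ pairs with $j=1728$. The curve $E/\langle P\rangle$ is $y^2=X(X^2-4X+4-4b)$. It has three rational points of order $2$ if $\phi(b)=1$, and one otherwise. Passing to the dual isogeny preserves traces and weights. We therefore obtain $3H^*(D/4)$ for $\Cl^+$, and $\mathbf 1_{2\mid t}H^*(D)-H^*(D/4)$ for $\Cl^-$.
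\end{proof}

\subsection{Traces of Hecke operators}
Let $U_n(\cos\theta):=\sin((n+1)\theta)/\sin\theta$. For a newform $g$, let $\lambda_g(p)\in[-2,2]$ be its normalized Hecke eigenvalue.

\begin{lemma}\label{Trace}
If $k\ge4$ is even, then
$$
\sum_\lambda U_{k-2}\left(\frac{t(\lambda)}{2\sqrt p}\right)=-\sqrt p\,\tau_k(p)+O(k),\qquad\tau_k(p):=\sum_gc_g\lambda_g(p).
$$
Here $g$ runs over the $O(k)$ newforms of weight $k$ and level dividing $4$, and the numbers $|c_g|\le3$ do not depend on $p$.
\end{lemma}

\begin{proof}
For $\Ell$, for $\Cl^+\cup\Cl^-$ and for $\Leg$, this is the Eichler--Selberg formula for $T_p$ on $S_k(\Gamma_0(N))$ with $N=1,2$ and $4$ respectively (see \cite{Birch,FOP}). The cusps and the missing curves contribute $O(k)$. By Lemma~\ref{Counts}, the sum for $\Cl^+$ is half of the sum for $\Leg$, up to $O(k)$.
\end{proof}

\begin{remark}
For $\Leg$, the newforms of levels $1,2,4$ have $c_g=3,2,1$. Although we compute $\kappa$ in a different way, it is the sum of the squares of these multiplicities. The same is true for the other three families.
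\end{remark}

\section{Class numbers and Kloosterman sums}\label{Kloosterman}

\subsection{Facts about Kloosterman sums}
We always write $r\in\Q/\Z$ as a reduced fraction $r=h/c$ with $|h|\le c/2$. For $n$ prime to $c$, we let
$$
S_r(n):=S(h,hn;c)=\sums_{a\bmod c}e\big(r(a+n\overline a)\big).
$$
Then $S_r=S_{-r}$ is real. We view it as a function on $\Zh$, which carries its Haar probability measure $dn$. We use the following classical facts (see \cite{IK}). First, we have
\begin{equation}\label{Factor}
S_r(n)=\prod_{\ell^j\|c}S(hu_\ell,hu_\ell n;\ell^j),\qquad |S(u,un;\ell^j)|\le4\ell^{j/2},
\end{equation}
where $u_\ell$ is the inverse of $c/\ell^j$ modulo $\ell^j$, and $u$ is any unit. Secondly, in terms of Gauss sums we have
\begin{equation}\label{Mellin}
S_r(n)=\frac1{\varphi(c)}\sum_{\chi\bmod c}\tau(\chi)^2\,\overline\chi(h^2n).
\end{equation}
If $\chi$ has conductor $q$, then $|\tau(\chi)|^2=q$ when $c/q$ is squarefree and prime to $q$, and $\tau(\chi)=0$ otherwise. Consequently, $S(u,un;\ell)$ has mean $1/(\ell-1)$ and mean square $\ell-1/(\ell-1)$. For $j\ge2$, the function $S(u,un;\ell^j)$ involves only primitive characters modulo $\ell^j$, and it has mean square $\ell^j$.

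The next identity is the reason that the variance in Theorem~\ref{Field} does not depend on the residue classes of $p$.

\begin{lemma}\label{Local}
Let $s_j(n)$ be the average of $S(u,un;\ell^j)^2$ over the units $u$ modulo $\ell^j$. For every prime $\ell$ and every $n\in\Z_\ell^\times$, we have
$$
\sum_{j\ge1}\frac{s_j(n)}{J(\ell^j)}=\frac1{\ell-1}.
$$
\end{lemma}

\begin{proof}
Since $S(u,un;\ell^j)=S(1,u^2n;\ell^j)$, the left side is a function on $\Z_\ell^\times$ modulo squares. Its mean is
$$
\frac{\ell^2-\ell-1}{(\ell-1)(\ell^2-1)}+\sum_{j\ge2}\frac{\ell^{-j}}{1-\ell^{-2}}=\frac1{\ell-1}.
$$
It remains to show that it is orthogonal to each quadratic character $\chi$ of conductor $q=\ell^\nu>1$. Only the terms with $j=\nu+i$ and $i\ge0$ matter. For these we have
$$
\sums_{n\bmod\ell^j}\chi(n)S(1,n;\ell^j)^2=\sums_{a,b\bmod\ell^j}e\Big(\frac{a-b}{\ell^j}\Big)\sums_{n\bmod \ell^j}\chi(n)\,e\Big(\frac{-n(a-b)\overline{ab}}{\ell^j}\Big).
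$$
The inner sum vanishes unless $a-b=\ell^iv$ with $v$ a unit modulo $q$. In that case it equals $\ell^i\tau(\chi)\chi(-vab)$. The sum of $\chi(b(b+\ell^iv))$ over $b$ is $\ell^ic_q(\ell^i)$, where $c_q$ is Ramanujan's sum. The sum over $v$ then gives $\chi(-1)\tau(\chi)$, so the total is $q\,\ell^{2i}c_q(\ell^i)$.

We divide by $\varphi(\ell^j)J(\ell^j)$ and sum over $i$. The result is a multiple of
$$
\sum_{i\ge0}\ell^{-i}c_q(\ell^i)=-1+\varphi(q)\sum_{i\ge\nu}\ell^{-i}=0.\qedhere
$$
\end{proof}

\subsection{The Fourier expansion in the trace}
Let $L$ be one of $L_1,L_2,L_4$, and write $L(s)=\sum_mA_m(t,p)m^{-s}$. For $c=2^jc_0$ with $c_0$ odd, we define
$$
D_c(s)=\sum_{m\ge1}\frac{d_c(m)}{m^s}:=\zeta(2s)\,F(s)\,c_0^{-1-s}\prod_{\ell\nmid2c}(1-\ell^{-1-s}),
$$
where $F(s)$ is given by the table
$$
\begin{array}{c|ccc}
&j=0&j=1&j\ge2\\ \hline
L_1&1-2^{-1-s}&2^{-1-s}&2^{-j(1+s)}\\
L_2&1/2&1/2&2^{-j(1+s)}\\
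L_4&1/4&1/4&2^{2s-1}\,2^{-j(1+s)}
\end{array}
$$
We note that $d_c(m)=0$ for $c>4m$.

\begin{lemma}\label{Fourier}
If $m<p$, then $A_m(t,p)=\sum_{r=h/c}d_c(m)S_r(p)e(rt)$.
\end{lemma}

\begin{proof}
Let $\nu_m(t)$ be the number of roots of $a^2-ta+p$ modulo $m$. We substitute $y=2a-t$ in \eqref{ZagierL} for $L_1$ and $L_2$, and $y=a-t/2$ for $L_4$. This shows that the $m$th coefficient of $L(s)\zeta(s)/\zeta(2s)$ is
$$
\nu_m(t),\qquad\nu_{\mathrm{lcm}(2,m)}(t),\qquad\tfrac12\nu_{4m}(t)
$$
in the three cases. Here we use that $\nu_2(t)=\mathbf 1_{2\mid t}$.

If $p\nmid m$, then $\nu_m(t)$ counts the units $a$ with $a+p\overline a\equiv t\pmod m$. Hence
$$
\nu_m(t)=\sum_{c\mid m}\frac{\varphi(m)}{m\,\varphi(c)}\sums_{h\bmod c}S_{h/c}(p)\,e(ht/c).
$$
The Dirichlet series formed by the coefficients of $S_r(p)e(rt)$ is therefore $\zeta(2s)$ times an Euler product. If $\ell$ is odd and $\ell^j\|c$, then its factor at $\ell$ is
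$$
(1-\ell^{-s})\sum_{i\ge j}\frac{\varphi(\ell^i)}{\ell^i\varphi(\ell^j)}\ell^{-is}.
$$
This equals $1-\ell^{-1-s}$ for $j=0$, and $\ell^{-j(1+s)}$ for $j\ge1$. The same geometric series at $2$ gives $F(s)$.
\end{proof}

We put $B_c(Q):=\sum_{m\le Q}d_c(m)/m$. The Euler product gives $\sum_m|d_c(m)|m^{-\sigma}\ll c^{-1-\sigma}$ for $\sigma=\frac34$ and $\sigma=1$. Therefore, we have
\begin{equation}\label{Bc}
B_c(Q)\ll c^{-2},\qquad B_c(Q)-D_c(1)\ll c^{-2}(c/Q)^{1/4}.
\end{equation}
Let $b(c)$ be the linear combination of the numbers $D_c(1)$ prescribed by \eqref{fdef}. The table gives $b(c)=w(c)/J(c)$, where $w(c)=w_0,w_1,w_2$ according as $j=0$, $j=1$, $j\ge2$. For the four families in order, the triple $(w_0,w_1,w_2)$ is
\begin{equation}\label{weights}
(1,1,1),\qquad(1,3,6),\qquad(\tfrac12,\tfrac32,3),\qquad(\tfrac12,\tfrac32,0).
\end{equation}
In each case we have
\begin{equation}\label{kappa}
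b(1)=\m\qquad\text{and}\qquad\kappa=\tfrac12\left(w_0^2+\tfrac13w_1^2+\tfrac23w_2^2\right).
\end{equation}

The next lemma expresses $L(1)$ as an average of the finite sums
$$
G_Q(t,p):=\sum_{r=h/c\neq0}B_c(Q)S_r(p)e(rt).
$$

\begin{lemma}\label{AFE}
There is a smooth function $k$ on $(0,\infty)$ with $\int_0^\infty k(v)\,dv/v=1$, and with $k(v),\,vk'(v)\ll_A v(1+v)^{-A}$ for every $A$, for which the following is true. Fix $\beta<2$ and a small $\varepsilon>0$. If $x<p\le2x$ and $|t|\le\beta\sqrt p$, then
$$
L(1)=D_1(1)+\int_0^{x^{1/2+\varepsilon}}G_Q(t,p)\,k(Q/Y)\frac{dQ}Q+O(x^{-1/2+\varepsilon}),
$$
where $Y=\sqrt D$ for $L_1$ and $L_2$, and $Y=\frac12\sqrt D$ for $L_4$.
\end{lemma}

\begin{proof}
We integrate the completed $L$-function against $1/(s-1)$ and apply the functional equation. This gives $L(1)=\sum_mA_mm^{-1}V(m/Y)$, where
$$
V(y):=\frac1{2\pi i}\int_{(2)}(\sqrt\pi\,y)^{1-s}\,\Gamma\Big(\frac{s+1}2\Big)\frac{2s-1}{s(s-1)}\,ds .
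$$
We let $k(v):=-vV'(v)$, and its stated properties follow by moving the contour. Thus
$$
L(1)=\int_0^\infty\Big(\sum_{m\le Q}\frac{A_m}{m}\Big)k(Q/Y)\frac{dQ}Q.
$$
The range $Q>x^{1/2+\varepsilon}$ is negligible. In the remaining range the inner sum is $B_1(Q)+G_Q(t,p)$, by Lemma~\ref{Fourier}. Finally, we have
$$
\int_0^\infty B_1(Q)k(Q/Y)\frac{dQ}Q=\frac1{2\pi i}\int_{(2)}\Big(\frac Y{\sqrt\pi}\Big)^{s-1}\Gamma\Big(\frac{s+1}2\Big)D_1(s)\frac{2s-1}{s(s-1)}\,ds .
$$
The only pole of $D_1(s)$ in $\mathrm{Re}(s)>0$ is at $s=\frac12$, and the factor $2s-1$ cancels it. Moving to $\mathrm{Re}(s)=\varepsilon$ gives $D_1(1)+O(Y^{\varepsilon-1})$.
\end{proof}

\section{Mean square bounds}\label{MeanSquare}

We fix $0<\beta<2$, and for each prime $p\in(x,2x]$ we take an integer $N_p=\beta\sqrt p+O(x^{1/3})$. We write $\E$ for the expectation when $p$ is a uniformly chosen prime in $(x,2x]$ and $T$ is then chosen uniformly from $\{0,\dots,N_p-1\}$. We put $\|X\|^2:=\E|X|^2$. Implied constants may depend on $\beta$, and on the fixed numbers $\delta,\varepsilon>0$ below.

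\subsection{Large sieve inequalities}
We need the following known results, stated in dual form.

\begin{theorem}\label{Sieve}
The following are true.

\noindent
(1) Let $\Psi=\sum_{q\le C}\sum^*_{\chi\bmod q}\gamma_\chi\chi$. If $C\le x^{1/2-\delta}$, then
$$
\E|\Psi(p)|^2\ll\sum_\chi|\gamma_\chi|^2=\int_{\Zh}|\Psi(n)|^2\,dn .
$$
For arbitrary $C$ this holds with an extra factor $(1+C^2/x)\log x$.

\noindent
(2) There is an absolute constant $\delta_0>0$ such that $\E|\sum_g\gamma_g\lambda_g(p)|^2\ll\sum_g|\gamma_g|^2$, where $g$ runs over the newforms of level dividing $4$ and even weight at most $x^{\delta_0}$.
\end{theorem}

Part (1) is the large sieve of Bombieri and Davenport for integers without small prime factors \cite[Th.~8]{Bombieri}, together with the ordinary large sieve. Part (2) is a special case of the corresponding automorphic inequality of Thorner and Zaman \cite[\S4]{TZ}.

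\begin{lemma}\label{Orth}
Let $\gamma_r$ be complex numbers supported on the $r=h/c$ with $c\le C$. If $C\le x^{1/2-\delta}$, then
$$
\Big\|\sum_r\gamma_rS_r(p)e(rT)\Big\|^2\ll\sum_r\frac{c^2}{\varphi(c)}|\gamma_r|^2 .
$$
For any $C<x$ this holds with an extra factor $(1+C/\sqrt x)^3\log x$.
\end{lemma}

\begin{proof}
By positivity, we may enlarge the range of $T$ to $[0,4\sqrt x]$. By \eqref{Mellin}, the sum equals
$$
\sum_{q\le C}\ \sums_{\chi\bmod q}\overline\chi(p)\sum_u\frac{\tau(\chi_{qu})^2}{\varphi(qu)}\sums_{h\bmod qu}\overline\chi(h)^2\,\gamma_{h/qu}\,e\Big(\frac{hT}{qu}\Big).
$$
Here $u$ is squarefree and prime to $q$, and $\chi_{qu}$ is the induced character.

We apply Theorem~\ref{Sieve}~(1) for each $T$. Next we apply Cauchy's inequality in $u$ with the weights $u^{-3/2}$. Then we sum over $T$, completing the sum to full periods modulo $c=qu$. Apart from the factor supplied by the sieve, the result is
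$$
\ll\sum_{r=h/c}\Big(1+\frac c{\sqrt x}\Big)|\gamma_r|^2\sum_{qu=c}\frac{\varphi(q)q^2u^{3/2}}{\varphi(c)^2}.
$$
The inner sum is at most $\frac{c^2}{\varphi(c)}\sum_uu^{-1/2}\varphi(u)^{-1}\ll\frac{c^2}{\varphi(c)}$.
\end{proof}

\subsection{The error term in a window}
For an integer $0\le H'\le H$, we define
$$
K_{H'}(r):=\sum_{1\le u\le H'}e(ru),\qquad W_{H'}:=\sum_{\substack{r=h/c\\1<c\le H}}b(c)K_{H'}(r)S_r(p)e(rT).
$$

\begin{proposition}\label{Window}
If $2\le H\le x^{1/2-\delta}$ and $0\le H'\le H$, then $\|W_{H'}\|^2\ll\log H$, and
$$
\big\|\Err(p,T+H')-\Err(p,T)-\rho_p(T)W_{H'}\big\|\ll\sqrt x+H\sqrt{\log H}.
$$
\end{proposition}

\begin{proof}
Parseval's identity modulo $c$ gives $\sum_{h\not\equiv0}|K_{H'}(h/c)|^2\le c\min(c,H)$. Hence, for any coefficients $b'(c)$ supported on $1<c\le C$, Lemma~\ref{Orth} gives
\begin{equation}\label{basic}
\Big\|\sum_rb'(c)K_{H'}(r)S_r(p)e(rT)\Big\|^2\ll\sum_c\frac{|c^2b'(c)|^2}{\varphi(c)}\min\Big(1,\frac Hc\Big),
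\end{equation}
with the extra factor of that lemma if $C$ is large. This proves the first claim.

Let $\Sigma(H'):=\sum_{T<t\le T+H'}(f(t,p)-\m)$. We shall show that
\begin{equation}\label{approx}
\|\Sigma(H')-W_{H'}\|\ll1 .
\end{equation}
By linearity we may replace $f$ by $L(1)$ and $b(c)$ by $D_c(1)$. We put $U:=x^{1/2-\delta/2}$ and $\varepsilon:=\delta/20$. Lemma~\ref{AFE}, with a slightly larger $\beta$, gives
$$
L(1)-D_1(1)=G_U+\int_0^{x^{1/2+\varepsilon}}(G_Q-G_U)\,k(Q/Y)\frac{dQ}Q+O(x^{-1/2+\varepsilon}).
$$
We sum this over the window. The last term contributes $O(1)$.

The sum of $G_U$ differs from $W_{H'}$ by a sum as in \eqref{basic}, with $C=4U$. By \eqref{Bc}, its coefficients satisfy $c^2b'(c)\ll(c/U)^{1/4}$ for $c\le H$, and $c^2b'(c)\ll1$ for $c>H$. The difference therefore has norm $O(1)$.

To treat the integral, put $v:=Q/\sqrt x$. On the window, $k(Q/Y)$ is $O(v(1+v)^{-2})$. It changes by $O(x^{-1/2}v(1+v)^{-2})$ when $t$ increases by $1$. By partial summation and Minkowski's inequality, the integral contributes
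$$
\ll\int_0^{x^{1/2+\varepsilon}}\frac{v}{(1+v)^2}\,\max_{H''\le H}\Big\|\sum_{T<t\le T+H''}(G_Q-G_U)\Big\|\,\frac{dQ}Q .
$$
For $Q\le U$, the norm is $O(\sqrt{\log x})$ by \eqref{basic}, and $v\le x^{-\delta/2}$. For $Q>U$, we have $c^2b'(c)\ll(c/U)^{1/4}$, so the square of the norm is
$$
\ll x^{3\varepsilon}(H/U)^{1/2}\log x\ll x^{-\delta/10}\log x.
$$
Both ranges contribute $o(1)$, and \eqref{approx} follows.

By Lemma~\ref{Counts}, we have
$$
\Err(p,T+H')-\Err(p,T)=\sum_{T<t\le T+H'}\rho_p(t)(f(t,p)-\m)+O(H).
$$
On the window $\rho_p\asymp\sqrt x$ and $\rho_p'\ll1$. Also $\|\Sigma(H'')\|\ll\sqrt{\log H}$ for all $H''\le H$. Partial summation shows that the sum is $\rho_p(T)\Sigma(H')$, up to an error of norm $O(H\sqrt{\log H})$. We conclude by \eqref{approx}.
\end{proof}

\section{A central limit theorem}\label{Gaussian}

We now assume the hypotheses of Theorem~\ref{Field}, with $\beta<2$. We put
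$$
R:=\lfloor e^{\sqrt{\log H}}\rfloor,\qquad P:=(\log H)^4,\qquad I:=\lceil\log H/\log R\rceil .
$$
Since $R^I\le x^{1/3}$ for large $x$, we may choose every $N_p$ to be a multiple of $R^I$.

We fix real numbers $\xi_1,\dots,\xi_d$, and we set $\xi_0:=-\sum_{i\ge1}\xi_i$. Then
$$
W:=\sum_{i\ge1}\xi_iW_{H_i}=\sum_{1<c\le H}z_r(p)e(rT),\qquad z_r(n):=\frac{b(c)e(r)}{e(r)-1}\Big(\sum_{i=0}^d\xi_ie(rH_i)\Big)S_r(n).
$$
We note that $z_{-r}=\overline{z_r}$, and that the coefficient of $S_r$ in $z_r$ is $O(1/(c|h|))$. The goal of this section is the following result.

\begin{proposition}\label{CLTW}
If $\sigma^2:=-\frac\kappa6\sum_{0\le i<j\le d}\xi_i\xi_j\alpha_{ij}$, then
$$
\E\,\Big|\,\E\big(e^{iW/\sqrt{\log H}}\ \big|\ p\big)-e^{-\sigma^2/2}\Big|\longrightarrow0 .
$$
\end{proposition}

We fix a large integer $M$. Implied constants may depend on $M$ unless we say otherwise. We define
$$
\cR:=\{h/c\ :\ 1\le|h|\le M,\ H^{1/M}<c\le H^{1-1/M}\},\qquad\cR_j:=\{r\in\cR\ :\ R^{j-1}P<c\le R^j/P\}.
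$$
For $1\le j\le I$, we let
$$
X_j:=\sum_{r\in\cR_j}z_r(p)e(rT),\qquad\cD_j:=\sum_{r\in\cR_j}|z_r|^2 .
$$
The $X_j$ are real. We note that $\sum_{A<c\le B}1/\varphi(c)\ll1+\log(B/A)$, and that $I\log P=o(\log H)$. Lemma~\ref{Orth} therefore gives
\begin{equation}\label{trunc}
\limsup_{x\to\infty}\frac1{\log H}\Big\|W-\sum_jX_j\Big\|^2\ll\frac1M,
\end{equation}
with a constant that is independent of $M$.

\subsection{The variance}

\begin{lemma}\label{Variance}
The following are true in $L^2(\Zh)$.

\noindent
(1) If $1\le A<B$, then the sum of $|z_r|^2$ over the $r\in\cR$ with $A<c\le B$ has norm $O(1+\log(B/A))$.

\noindent
(2) The function $(\log H)^{-1}\sum_{r\in\cR}|z_r|^2$ tends to a constant $\sigma_M^2$. Moreover, $\sigma_M^2\to\sigma^2$ as $M\to\infty$.
\end{lemma}

\begin{proof}
(1) Let $r$ and $r'$ have denominators $c$ and $c'$. The factors in \eqref{Factor} at distinct primes are independent, and each has mean square at most $\ell^j$. Hence
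\begin{equation}\label{gcd}
\int S_r^2S_{r'}^2\,dn\le16^{\omega((c,c'))}cc'.
\end{equation}
The square of the norm is therefore
$$
\ll\sum_{q\text{ squarefree}}15^{\omega(q)}\Big(\sum_{A<c\le B,\ q\mid c}\frac1c\Big)^2\ll(1+\log(B/A))^2 .
$$

(2) For $1\le h\le M$, let $g_h(c,n):=c^3b(c)^2S_{h/c}(n)^2$ if $(h,c)=1$, and let $g_h(c,n):=0$ otherwise. Since $\sum\xi_i=0$, we have, uniformly on $\cR$,
\begin{equation}\label{zr}
|z_r(n)|^2=-(1+o(1))\frac{g_{|h|}(c,n)}{4\pi^2h^2c}\sum_{i<j}\xi_i\xi_j\,\big|1-e(r(H_i-H_j))\big|^2 .
\end{equation}
We fix $h$, put $H':=|H_i-H_j|$, and write $v(c):=|1-e(hH'/c)|^2$. Let $\alpha'_{ij}$ be the length of $[0,\alpha_{ij}]\cap[\frac1M,1-\frac1M]$. Below, $c$ runs over $(H^{1/M},H^{1-1/M}]$.

We first claim that for each fixed residue class $a\bmod q$, we have
\begin{equation}\label{vdc}
\frac1{\log H}\sum_{c\equiv a\bmod q}\frac{v(c)}c\longrightarrow\frac{2\alpha'_{ij}}q .
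\end{equation}
The terms with $c>H'H^\varepsilon$ are negligible, since $v(c)\ll(H'/c)^2$. If $H^{1/M}\le Q\le H'H^{-\varepsilon}$, then $Q^\varepsilon\le hH'/Q\le hQ^M$. The derivative tests of van der Corput \cite[Ch.~8]{IK} then save a power of $Q$ in the sum of $e(hH'/c)$ over the $c\equiv a$ in any subinterval of $[Q,2Q]$. In that range we may therefore replace $v(c)$ by $2$. Letting $\varepsilon\to0$ proves \eqref{vdc}.

Next we fix $y>M$ and use \eqref{Factor} to write $g_h=g'g''$. Here $g'$ consists of $w(c)^2$, the condition $(h,c)=1$, and the factors at the primes $\ell\le y$. The factor of $g''$ at $\ell^j\|c$ is $\ell^{3j}J(\ell^j)^{-2}S(hu_\ell,hu_\ell n;\ell^j)^2$, which has mean $1+O(\ell^{-2})$.

If $c$ and $c'$ have no common prime factor above $y$, it follows that the mean of $(g''(c)-1)(g''(c')-1)$ is $O(y^{-2})$. For the other pairs, and for the independent factors $g'$, we use \eqref{gcd}. Summing as in (1), we obtain
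\begin{equation}\label{rough}
\int\Big|\sum_c(g_h-g')\frac{v(c)}c\Big|^2dn\ll\frac{(\log H)^2}y .
\end{equation}

For fixed $n$, the function $c\mapsto g'(c,n)$ is bounded in terms of $y$. On the integers that are divisible by no $\ell^k$ with $\ell\le y$, it is periodic modulo $\prod_{\ell\le y}\ell^{2k}$. We apply \eqref{vdc} and let $k\to\infty$. This gives
$$
\frac1{\log H}\sum_cg'(c,n)\frac{v(c)}c\longrightarrow2\alpha'_{ij}\prod_{\ell\le y}\mu_{h,\ell},
$$
where $\mu_{h,\ell}$ is the mean of the factor at $\ell$ over $c\in\Z_\ell$. Explicitly, we have
$$
\mu_{h,\ell}=\Big(1-\frac1\ell\Big)\Big(a_\ell+\frac{\mathbf 1_{\ell\nmid h}\,a'_\ell}{1-\ell^{-2}}\Big).
$$
For odd $\ell$ we have $a_\ell=1$ and $a'_\ell=\sum_js_j(n)/J(\ell^j)=1/(\ell-1)$, by Lemma~\ref{Local}. For $\ell=2$ the term $j=1$ of that lemma equals $\frac13$, so that $a_2=w_0^2$ and $a_2'=\frac13w_1^2+\frac23w_2^2$.

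In particular, the limit does not depend on $n$. It also holds in $L^2$, by bounded convergence. We let $y\to\infty$ and use \eqref{zr} and \eqref{rough}. This proves the convergence in (2), with
$$
\sigma_M^2=-\frac1{\pi^2}\sum_{h\le M}\frac{\prod_\ell\mu_{h,\ell}}{h^2}\sum_{i<j}\xi_i\xi_j\alpha'_{ij}.
$$
As $M\to\infty$ we have $\alpha'_{ij}\to\alpha_{ij}$. By \eqref{kappa}, we also have
$$
\sum_{h\ge1}\frac{\prod_\ell\mu_{h,\ell}}{h^2}=\prod_\ell\frac{(1-\ell^{-1})(a_\ell+a'_\ell)}{1-\ell^{-2}}=\frac{\pi^2}6\,\kappa .\qedhere
$$
\end{proof}

\subsection{The fourth moment}

\begin{lemma}\label{Fourth}
If $\mathcal I\subseteq\{1,\dots,I\}$ is nonempty, then
$$
\Big\|\sum_{j\in\mathcal I}(X_j^2-\cD_j(p))\Big\|^2\ll|\mathcal I|(\log R)^2 .
$$
\end{lemma}

\begin{proof}
For fixed $T$, the sum is a combination of Dirichlet characters in $p$. Their conductors are at most $H^{2-2/M}\le x^{1/2-1/(2M)}$. We majorize the range of $T$ by a nonnegative weight $\Phi(T/\sqrt x)$, with $\widehat\Phi$ supported in $[-1,1]$. Theorem~\ref{Sieve}~(1) and Poisson summation in $T$ then bound the left side by a constant times
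$$
\sum_{|r_1+r_2+r_3+r_4|\le x^{-1/2}}\Big|\int z_{r_1}z_{r_2}z_{r_3}z_{r_4}\,dn\Big| .
$$
Here $r_1,r_2$ lie in a common block $\cR_j$ with $j\in\mathcal I$, and so do $r_3,r_4$. Moreover, $r_1+r_2\ne0$ and $r_3+r_4\ne0$. We write $r_i=h_i/c_i$, and we distinguish three cases.

\smallskip
\noindent
\emph{Case 1: $\{r_3,r_4\}=\{-r_1,-r_2\}$.} These terms contribute at most $2\sum_{j\in\mathcal I}\int\cD_j^2\,dn$. This is $O(|\mathcal I|(\log R)^2)$ by Lemma~\ref{Variance}~(1).

\smallskip
\noindent
\emph{Case 2: the other terms with $\sum r_i=0$.} The integers $y_i:=M!/r_i$ satisfy $\sum1/y_i=0$, and no two of them have sum zero. They give a point of Cayley's cubic surface that lies on none of its nine lines. Heath-Brown \cite{HB} proved that there are $O(B(\log B)^6)$ primitive points of this kind with height at most $B$. Hence there are $O(Q^{1+\varepsilon})$ quadruples with $Q<\max c_i\le2Q$.

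Suppose, by symmetry, that the maximum is $c_1$. Then $c_1c_2\ge Q^2/R$ and $c_3c_4\ge H^{2/M}$. By \eqref{Factor}, the term is $O(H^\varepsilon R^{1/2}Q^{-1}H^{-1/M})$. The sum over dyadic $Q\le H$ is $o(1)$.

\smallskip
\noindent
\emph{Case 3: $\sum r_i\ne0$.} The least common multiple $c$ of the $c_i$ is then at least $\sqrt x$. The integral is a product over the prime powers $\ell^j\|c$. Suppose that $\ell^j$ divides only one of the $c_i$. If $j\ge2$, then the factor at $\ell$ vanishes, because one Kloosterman sum involves only primitive characters modulo $\ell^j$ and the others have smaller period. If $j=1$, then the Kloosterman sum at $\ell$ contributes its mean $1/(\ell-1)$.

Write $c_1c_2c_3c_4=us$, where $u$ is the product of the primes that divide this number exactly once, and $s$ is squarefull. A nonzero term has
$$
x\le c^2\le u^2s\le uH^{4-4/M}\le ux^{1-1/M},
$$
so that $u\ge x^{1/M}$. The term is $O(x^\varepsilon u^{-2}s^{-1/2})$, and each pair $(u,s)$ arises $O(x^\varepsilon)$ times. The sum of $s^{-1/2}$ over squarefull $s\le x$ is $O(\log x)$. The total is therefore $O(x^{3\varepsilon-1/M})=o(1)$.
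\end{proof}

\subsection{The martingale}

\begin{proof}[Proof of Proposition~\ref{CLTW}]
By Lemma~\ref{Variance}~(1), the $r\in\cR$ that lie in no block contribute $O(I\log P)=o(\log H)$ to $\sum|z_r|^2$, in $L^2(\Zh)$. Lemma~\ref{Variance}~(2) and Theorem~\ref{Sieve}~(1) then give $\|\sum_j\cD_j(p)-\sigma_M^2\log H\|=o(\log H)$. In the same way we have $\|\cD_j(p)\|\ll\log R$. We apply Lemma~\ref{Fourth} to the full set of indices and to each single index. This gives
\begin{equation}\label{quadvar}
\Big\|\sum_jX_j^2-\sigma_M^2\log H\Big\|=o(\log H),\qquad\sum_j\E X_j^4\ll I(\log R)^2\ll(\log H)^{3/2}.
\end{equation}

Let $\Pi_j$ be the conditional expectation given $p$ and $\lfloor T/R^j\rfloor$, and put $Z_j:=(\Pi_{j-1}-\Pi_j)X_j$. For each fixed $p$, the variables $Z_I,\dots,Z_1$ form a martingale difference sequence. We claim that
\begin{equation}\label{close}
\|X_j-Z_j\|^2\ll P^{-1/2}\log R .
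\end{equation}
If $r\in\cR_j$ and $|u|<R^{j-1}$, then $e(ru)-1\ll1/P$. Lemma~\ref{Orth} gives $\|X_j(T+u)-X_j(T)\|^2\ll P^{-2}\log R$. By Cauchy's inequality, $\|X_j-\Pi_{j-1}X_j\|^2$ obeys the same bound.

Next let $G:=\lfloor R^j/\sqrt P\rfloor$, and let $\widetilde X_j(T):=G^{-1}\sum_{0\le u<G}X_j(T+u)$. This averaging multiplies each $z_r$ by $O(c/G)=O(P^{-1/2})$. Hence $\|\widetilde X_j\|^2\ll P^{-1}\log R$. The sum of $X_j-\widetilde X_j$ over $R^j$ consecutive integers involves only $2G$ values of $X_j$, at the two ends, with coefficients at most $1$. Cauchy's inequality gives $\|\Pi_j(X_j-\widetilde X_j)\|^2\ll(G/R^j)\log R$. This proves \eqref{close}.

It follows that $\sum_j\|X_j-Z_j\|\ll(\log H)^{-1/4}$. Combining this with \eqref{quadvar}, we find that
$$
\E\,\Big|\frac1{\log H}\sum_jZ_j^2-\sigma_M^2\Big|\longrightarrow0,\qquad\frac1{\log H}\,\E\max_jZ_j^2\longrightarrow0 .
$$
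By Markov's inequality, both limits hold conditionally on $p$, for almost all $p$.

These are the hypotheses of the martingale central limit theorem \cite[Th.~3.2]{HH}. It asserts that if the squares of a martingale difference array have sum tending in probability to a constant, and their maximum tends to $0$ in mean, then the sum of the array tends to the centered Gaussian law with that constant as variance. Thus the proposition holds with $\sum_jX_j$ and $\sigma_M$ in place of $W$ and $\sigma$. We let $M\to\infty$, and we use \eqref{trunc} and Lemma~\ref{Variance}~(2).
\end{proof}

\section{Proofs of Theorems~\ref{Size} and \ref{Field} and Corollaries~\ref{Size2F1} and \ref{CLT2F1}}\label{Proofs}

We begin with Theorem~\ref{Field}, which is needed for the lower bound in Theorem~\ref{Size}.

\begin{proof}[Proof of Theorem~\ref{Field}]
First suppose that $\beta<2$, so that $\rho_p(T)\asymp\sqrt x$. Replacing $[0,\beta\sqrt p]$ by $[0,N_p)$ changes probabilities by $o(1)$. By Proposition~\ref{Window}, we may replace the $i$th entry of the vector by $W_{H_i}/\sqrt{\frac\kappa6\log H}$. We also have
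$$
-\sum_{0\le i<j\le d}\xi_i\xi_j\alpha_{ij}=\sum_{1\le i,j\le d}\xi_i\xi_j\,\frac{\alpha_{0i}+\alpha_{0j}-\alpha_{ij}}2 .
$$
By Proposition~\ref{CLTW}, the conditional characteristic function of the vector converges to the required one at each point, in mean over $p$. By Fourier inversion, the same holds for the conditional expectation of any Schwartz function of the vector. Hence the conditional law converges weakly, in probability over $p$, which is the assertion. The case $\beta=2$ follows by letting $\beta\to2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CLT2F1}]
This is Theorem~\ref{Field} for $\Leg$, with $\beta=2$, $d=1$ and $H_1=H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Size}]
(1) We fix a small $0<\delta<\delta_0/3$, and we put $K:=\lfloor x^\delta\rfloor$ and $G:=\lfloor\sqrt x/K\rfloor$. For a function $\Psi$ of a real variable, let
$$
\mathcal A\Psi(T):=\frac1{G^2}\int_0^G\!\!\int_0^G\Psi(T+u+v)\,du\,dv .
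$$
We have $\Err(p,u)=\Err(p,\lfloor u\rfloor)+O(\sqrt x)$. Proposition~\ref{Window}, with $H=2G$, therefore gives $\|\Err-\mathcal A\Err\|^2\ll x\log x$. It remains to bound $\mathcal A\Err$.

Write $t(\lambda)=2\sqrt p\cos\theta_\lambda$, and consider the signed measure
$$
\eta:=\frac12\sum_\lambda(\delta_{\theta_\lambda}+\delta_{\pi-\theta_\lambda})-\frac{2\m p}\pi\sin^2\theta\,d\theta
$$
on $[0,\pi]$. If $u=2\sqrt p\cos\theta\ge0$, then $\Err(p,u)=\eta([\theta,\pi-\theta])$. With $\gamma_j:=\int\cos(2j\theta)\,d\eta$, we therefore have, in $L^2(d\theta)$,
$$
\Err(p,u)=\gamma_0\Big(1-\frac{2\theta}\pi\Big)-\frac2\pi\sum_{j\ge1}\frac{\gamma_j}j\sin(2j\theta).
$$
Here $\gamma_0\ll1$. Since $2\cos(2j\theta)=U_{2j}(\cos\theta)-U_{2j-2}(\cos\theta)$, Lemma~\ref{Trace} gives
$$
\gamma_j=-\tfrac12\sqrt p\,\big(\tau_{2j+2}(p)-\tau_{2j}(p)\big)+O(j),\qquad\text{where }\tau_2:=0 .
$$

For $1\le j\le K^2$, Theorem~\ref{Sieve}~(2) gives $\E\gamma_j^2\ll xj$. By Cauchy's inequality and Parseval's identity, the terms with $j\le K^2$ contribute to $\mathcal A\Err$ a function whose squared norm is $O(x\sum_{j\le K^2}1/j)=O(x\log x)$.

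For $j>K^2$, we use Deligne's bound $\gamma_j\ll j\sqrt x$. Since $du=-2\sqrt p\sin\theta\,d\theta$, the function $\sin(2j\theta)$ has a second antiderivative in $u$ of size $O(x/j^2)$. Its image under $\mathcal A$ is therefore $O(K^2/j^2)$. These terms contribute $O(\sqrt x\sum_{j>K^2}K^2/j^2)=O(\sqrt x)$ pointwise. This proves (1).

(2) We choose a prime $p\in(x,2x]$ and then an integer $T\in[0,2\sqrt p]$, both uniformly. It suffices to show that each inequality fails with probability $o(1)$. For the upper bound this follows from (1) and Chebyshev's inequality, on letting $\beta\to2$.

For the lower bound, we fix $d$ and put $H':=\lfloor x^{1/5}\rfloor$. For $0\le i\le d$, let $\Omega_i$ be the event that
$$
|\Err(p,T+iH')|<\psi(p)^{-1}\sqrt{p\log p}.
$$
These events all have the same probability, up to $o(1)$. If $i\ne j$, then on $\Omega_i\cap\Omega_j$ the difference $\Err(p,T+iH')-\Err(p,T+jH')$ is $o(\sqrt{x\log x})$. By Theorem~\ref{Field} with $H_i=iH'$, this difference divided by $\rho_p(T)\sqrt{\log x}$ has a nondegenerate Gaussian limit. Hence $\Omega_i\cap\Omega_j$ has probability $o(1)$. It follows that $\Omega_0$ has probability at most $\frac1{d+1}+o(1)$. Since $d$ is arbitrary, the proof is complete.
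\end{proof}

\begin{proof}[Proof of Corollary~\ref{Size2F1}]
We may assume that $\psi(p)\le(\log p)^{1/4}$. The difference in question is $\Err(p,\lfloor b\sqrt p\rfloor)/p+O(p^{-1/2})$ for the family $\Leg$. We apply Theorem~\ref{Size}~(2) with $\frac12\psi$ in place of $\psi$.
\end{proof}

\end{document}
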